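\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On explicit metrics of positive Ricci curvature on the
moment-angle manifolds of truncated cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Closed manifolds of positive Ricci curvature can have complicated
topology. Their Betti numbers are unbounded in a fixed dimension, as
the connected sums of sphere products studied by Sha and Yang
\cite{Sha-Yang} and by Wraith \cite{Wraith} show. Bazaikin and
Matvienko \cite{BM} found examples of another kind among the
moment-angle manifolds $Z_P$ of simple polytopes $P$. The purpose of
this article is to give a short elementary proof of their result.

\vskip0.2cm

{\bf Theorem}. {\it Let $P$ be the three-dimensional cube with two
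skew edges cut off. Then the $11$-dimensional manifold $Z_P$ carries
a Riemannian metric of positive Ricci curvature.}

\vskip0.2cm

This manifold has a nontrivial triple Massey product \cite{Baskakov},
so it is not formal. Our metric is invariant under the whole torus,
and the proof works for any family of pairwise disjoint faces of a
cube of any dimension (Theorem 1). In particular, it covers the two
other examples of \cite{BM}. Polytopes related to the three-cube are
also the subject of Matvienko's note \cite{Matvienko}, which we have
not been able to consult; we claim no new examples with $\dim P=3$.

The proof in \cite{BM} passes to a quotient orbifold, deforms its
metric by Gao's theorem \cite{Gao}, blows up the singular set,
estimates the terms of O'Neill's formula, and lifts the result by the
theorem of Gilkey, Park and Tuschmann \cite{GPT}. We need none of
these steps. The metric is written on $Z_P$ itself, by formula (11).
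Its Ricci curvature is computed exactly and is nonnegative, and a
small change in the lengths of the coordinate circles makes it
positive. The only geometric and analytic tools are the standard
curvature formulas for warped products and parallel hypersurfaces,
and the solvability of Poisson's equation on a closed manifold.

Several of the ideas are borrowed. That cutting off a face amounts to
a surgery on $Z_P\times S^1$ is well known \cite{BoM,GL}. Surgeries on
a circle factor yielding positive Ricci curvature go back to Sha and
Yang \cite{Sha-Yang2} and to Anderson \cite{Anderson,Anderson2}, who
used the Riemannian Schwarzschild metric; see also \cite{Reiser}. Our
local model is a variant of that metric, and the linearity in Lemma 1
is familiar from Kerr--Schild geometry \cite{GG}. An ansatz with Ricci
tensor linear in one function, built on Calabi's metric, appears in
\cite{BM}, as do metrics on $S^3$ which are products near a core
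circle. The last perturbation is in the spirit of Ehrlich
\cite{Ehrlich}. What makes the present proof short is the background
metric (6). For it, the whole curvature estimate reduces to one
inequality for a function of one variable.

\section{Moment-angle manifolds}

Let $P=\{y\in\R^n : l_i(y)\geq 0,\ i=1,\ldots,m\}$ be a simple
polytope with $m$ facets, where the functions $l_i$ are affine. Its
{\it moment-angle manifold} is
$$
Z_P=\{z\in\C^m : |z_1|^2=l_1(y),\ldots,|z_m|^2=l_m(y)
\mbox{ for some } y\in P\}.
$$
It is a closed connected smooth submanifold of dimension $m+n$. The
torus $T^m$ acts on it by shifting the angles $\theta_i=\arg z_i$,
with orbit space $P$. This is the standard smooth model
\cite[Chapter 6]{BP} of the space defined in \cite{DJ}. Up to
equivariant diffeomorphism it depends only on the combinatorial type
of $P$ \cite[Theorem 4.1]{BoM}, so we are free to choose the depth of
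the cuts below.

{\bf Example 0}. For the cube $[0,1]^n$ denote the coordinates by
$u_j,v_j$, where $|u_j|^2=y_j$ and $|v_j|^2=1-y_j$. Then
$Z_P=(S^3)^n$.

{\bf Example 1}. Let $G_1,\ldots,G_s$ be pairwise disjoint faces of
$[0,1]^n$ of codimension at least two. Define $r_a\geq0$ by letting
$r_a^2$ be the sum of those functions $y_j$, $1-y_j$ which vanish on
$G_a$. Two disjoint faces lie in opposite facets, whence
$r_a^2+r_b^2\geq 1$ for $a\neq b$. Thus the sets $\{r_a\leq 1/2\}$ are
pairwise disjoint. For $0<\eps<1/2$ the linear inequalities
$r_a^2\geq\eps^2$ cut off the faces $G_a$, and the resulting polytope
$Q$ has
$$
Z_Q=\{(u,v,w)\in (S^3)^n\times\C^s : |w_a|^2=r_a^2-\eps^2,\
a=1,\ldots,s\}.\eqno{(1)}
$$

{\bf Example 2}. Take $n=3$ in Example 1. Cutting off all eight
vertices, one vertex, or two skew edges gives the polytopes $Q_1$,
$Q_2$, $Q_3$ of \cite{BM}, respectively. The last one is the polytope
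of the Theorem. For it, $r_1^2=|v_2|^2+|v_3|^2$ and
$r_2^2=|u_1|^2+|u_2|^2$.

\vskip0.2cm

{\bf Theorem 1}. {\it For every polytope $Q$ of Example 1, the
manifold $Z_Q$ carries a $T^{2n+s}$-invariant Riemannian metric of
positive Ricci curvature.}

\vskip0.2cm

If a subtorus $T$ acts freely, then the projection $Z_Q\to Z_Q/T$ is a
Riemannian submersion onto the quotient metric. So Theorem 1 contains
both the Theorem above and its equivariant form
\cite[Theorem 1]{BM}. (In \cite{BM}, Ricci-positive metrics on the
quotients are an intermediate step. We neither use nor assert anything
about the curvature of the quotients.) We prove Theorem 1 in the next
two sections.

\section{The metric near a truncated face}

Call a metric {\it diagonal} if it has the form
$$
g=\bar g+\sum_i f_i^2\,d\theta_i^2,\eqno{(2)}
$$
where $\bar g$ is a metric and the $f_i$ are positive functions on a
base manifold. For a metric on a torus-invariant submanifold of
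$\C^m$, we require this on the dense set where no coordinate vanishes.
Vectors annihilated by all the $d\theta_i$ are called {\it
horizontal}. Write $R_{\theta_i}$ for the Ricci curvature of the unit
vector $\partial_{\theta_i}/f_i$.

Each reflection $\theta_i\mapsto {\rm const}-\theta_i$ is an isometry
of (2). Hence the horizontal space and the lines
$\R\partial_{\theta_i}$ are mutually orthogonal with respect to
$\Ric$. Moreover,
$$
R_{\theta_i}=-\Delta\log f_i,\eqno{(3)}
$$
where $\Delta={\rm div\,grad}$ is the Laplacian of $g$. Indeed, write
$g=\hat g+f_i^2d\theta_i^2$. The warped product formula
\cite[9.106]{Besse} gives $R_{\theta_i}=-\hat\Delta f_i/f_i$, while
$\Delta\log f_i=\hat\Delta\log f_i+|\nabla\log f_i|^2=\hat\Delta
f_i/f_i$.

The next lemma describes the effect of adding one circle to a given
metric. A prime denotes $\partial/\partial r$.

\vskip0.2cm

{\bf Lemma 1}. {\it Let $g_0=dr^2+g_r$ be a metric on the product of
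an interval and a manifold $Y$, with Ricci tensor $\Ric_0$. Put
$S=\frac12 g_r^{-1}g_r'$ and $H=\tr S$. For a function $\phi(r)<1$ and
a constant $c>0$ let
$$
g=\frac{dr^2}{1-\phi}+g_r+c^2(1-\phi)\,d\tau^2,\qquad
\nu=\sqrt{1-\phi}\;\partial_r.
$$
Then
$$
R_\tau=\tfrac12(\phi''+H\phi'),\eqno{(4)}
$$
and for $W=p\nu+X$, where $p\in\R$ and $X$ is tangent to $Y$,
$$
\Ric(W,W)=\Ric_0(W,W)+p^2R_\tau+
g_r\big(((\phi S)'+H\phi S)X,X\big).\eqno{(5)}
$$}

{\bf Proof}. For a metric $dt^2+h_t$ with shape operator
$L=\frac12h_t^{-1}\partial_t h_t$, the Riccati, Codazzi and Gauss
equations give
$$
\begin{array}{l}
\Ric(\partial_t,\partial_t)=-\partial_t\tr L-\tr L^2,\\[2pt]
\Ric(\partial_t,X)=({\rm div}_{h_t}L)(X)-X(\tr L),\\[2pt]
\Ric(X,X)=\Ric_{h_t}(X,X)-h_t\big((\partial_tL+(\tr L)L)X,X\big)
\end{array}
$$
for $X$ tangent to the slices. For $g_0$ we have $t=r$ and $L=S$. For
$g$, put $V=1-\phi$. Then $\partial_t=\nu=\sqrt V\partial_r$, each
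slice is the Riemannian product of $(Y,g_r)$ and a circle, and
$L=\sqrt V S\oplus V'/(2\sqrt V)$. Therefore
$$
\begin{array}{l}
\partial_t\tr L+\tr L^2=V(H'+\tr S^2)+\frac12(V''+HV'),\\[3pt]
\partial_tL+(\tr L)L=\big((VS)'+HVS\big)\oplus\frac12(V''+HV').
\end{array}
$$
Since $V$ is constant on the slices, we also have
$\Ric(\nu,X)=\sqrt V\Ric_0(\partial_r,X)$. Substituting $V=1-\phi$
gives (4) and (5). \qed

\vskip0.2cm

Fix $k\geq2$. On the ball $r=|u|\leq1/2$ in $\C^k$, with
$u_j=x_je^{i\alpha_j}$, take the background metric
$$
g_0=\sum_{j=1}^k\left(dx_j^2+x_j^2e^{-x_j^2}d\alpha_j^2\right).
\eqno{(6)}
$$
It is smooth, by the following standard observation. If $A,B$ are
smooth functions of $x^2$ which agree at $x=0$, then the form
$$
A\,dx^2+Bx^2d\alpha^2=B(dx^2+x^2d\alpha^2)+\frac{A-B}{x^2}(x\,dx)^2
\eqno{(7)}
$$
is smooth on the plane with polar coordinates $(x,\alpha)$.

The $j$-th factor of (6) has Gaussian curvature $3-x_j^2$, so
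$\Ric_0\geq2g_0$. Write $x_j=r\omega_j$ with $\sum\omega_j^2=1$. Then
$g_0=dr^2+g_r$, where
$$
g_r=r^2\sum_j d\omega_j^2+\sum_j r^2\omega_j^2e^{-r^2\omega_j^2}
d\alpha_j^2.
$$
The operator $S$ equals $1/r$ in the $\omega$-directions and
$(1-r^2\omega_j^2)/r$ on $\partial_{\alpha_j}$. Its trace depends on
$r$ alone, which is the reason for choosing (6):
$$
H=\frac{2k-1}{r}-r=\frac{J'}{J},\qquad J=r^{2k-1}e^{-r^2/2}.
$$
Put $E=(\phi/r)'+H\phi/r$. The operator in (5) is then
$$
(\phi S)'+H\phi S=\left\{
\begin{array}{ll}
E&\mbox{in the $\omega$-directions},\\[2pt]
(1-x_j^2)E-2\omega_j^2\phi&\mbox{on }\partial_{\alpha_j}.
\end{array}\right.\eqno{(8)}
$$

It remains to choose $\phi$. Fix a smooth function $\eta$ on
$[0,\infty)$ which is positive on $[0,1/2)$ and zero on
$[1/2,\infty)$. For $r>0$ and $0<\eps<1/2$ put
$$
\psi(r)=\int_r^\infty\frac{1}{J(t)}
\left(\int_t^\infty J(\xi)\eta(\xi)\,d\xi\right)dt,\qquad
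\phi(r)=\frac{\psi(r)}{\psi(\eps)}.\eqno{(9)}
$$
Then $\psi''+H\psi'=\eta$. Also, $\psi'<0$ on $(0,1/2)$ and $\psi=0$
on $[1/2,\infty)$. Thus $\phi(\eps)=1$, and $0\leq\phi<1$ for
$r>\eps$.

\vskip0.2cm

{\bf Lemma 2}. {\it If $\eps$ is small enough, then $E\geq-1/2$
everywhere.}

\vskip0.2cm

{\bf Proof}. We have $E=D/(r^2\psi(\eps))$, where
$D=r\psi'+(2k-2-r^2)\psi$ does not depend on $\eps$. This function
vanishes for $r\geq1/2$, and
$$
D'=r(\psi''+H\psi')-2r\psi=r(\eta-2\psi).
$$
Since $k\geq2$, near zero $-\psi'$ is at least a positive multiple of
$r^{-3}$, so $\psi$ is at least a positive multiple of $r^{-2}$. Hence
$D(r)=\int_r^{1/2}t(2\psi-\eta)\,dt\to+\infty$ as $r\to0$. It follows
that $D/r^2$ is bounded below. As $\psi(\eps)\to\infty$ when
$\eps\to0$, the lemma follows. \qed

\vskip0.2cm

On the plane with coordinate $w=\rho e^{i\tau}$, put
$r=\sqrt{\eps^2+\rho^2}$ and
$$
q=\frac{\phi}{1-\phi}\,dr^2+c^2(1-\phi)\,d\tau^2,\qquad
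c=-\frac{2}{\phi'(\eps)}.\eqno{(10)}
$$
We can write $1-\phi=\rho^2b$, where $b$ is a smooth positive function
of $\rho^2$ equal to $1/(c\eps)$ at the origin. Since
$r\,dr=\rho\,d\rho$,
$$
q=\frac{\phi}{r^2b}\,d\rho^2+c^2b\,\rho^2d\tau^2.
$$
Both $\phi/(r^2b)$ and $c^2b$ equal $c/\eps$ at the origin. By (7),
$q$ is a smooth nonnegative form on $\C$. It is positive definite at
the origin, is positive on $\partial_\tau$ elsewhere, and equals
$c^2d\tau^2$ for $r\geq1/2$. In particular, $g_0+q$ restricts to a
smooth diagonal metric on
$$
M_k=\{(u,w)\in\C^k\times\C : |w|^2=|u|^2-\eps^2,\ |u|\leq1/2\}
\cong S^{2k-1}\times D^2.
$$

\vskip0.2cm

{\bf Theorem 2}. {\it For every sufficiently small $\eps$, the Ricci
curvature of $(M_k,g_0+q)$ has a positive lower bound on horizontal
unit vectors, and
$$
R_{\alpha_j}\geq\frac38,\qquad R_\tau=\frac{\eta(r)}{2\psi(\eps)}.
$$}

{\bf Proof}. For $r>\eps$ the metric $g_0+q$ is the metric $g$ of
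Lemma 1. The value of $R_\tau$ is given by (4). By (5), (8), Lemma 2
and the inequality $\omega_j^2\phi\leq1$,
$$
R_{\alpha_j}=3-x_j^2+(1-x_j^2)E-2\omega_j^2\phi
\geq(1-x_j^2)(1+E)\geq\frac38.
$$
A horizontal unit vector has the form $W=p\nu+X$, with $X$ in the
$\omega$-directions and $p^2+|X|^2=1$. By (5), (8) and
$\Ric_0\geq2g_0$,
$$
\Ric(W,W)\geq p^2\big(2(1-\phi)+R_\tau\big)+(2+E)|X|^2.
$$
Here $2+E\geq3/2$. The continuous function $2(1-\phi)+R_\tau$ is
positive on $[\eps,1/2]$: both summands are nonnegative, the first is
positive for $r>\eps$, and the second is positive at $r=\eps$. \qed

\vskip0.2cm

{\bf Remark 1}. For the Euclidean $g_0$ and $\phi=(\eps/r)^{2k-2}$,
Lemma 1 gives the Ricci-flat Schwarzschild metric on
$S^{2k-1}\times\R^2$. The positive curvature of (6) is what allows
$\phi$ to vanish outside a compact set.

\section{Metrics of positive Ricci curvature on $Z_Q$}

We first show that zeros of the Ricci curvature along the circles can
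be removed. For an invariant metric on $Z_P$, the functions
$f_i=|\partial_{\theta_i}|$ and $R_{\theta_i}$ are defined and smooth
on the whole set $\{z_i\neq0\}$. Identities and non-strict
inequalities for them extend to this set by continuity.

\vskip0.2cm

{\bf Lemma 3}. {\it Let $g$ be a smooth diagonal metric on $Z_P$.
Suppose that for some $\kappa>0$ and all $i$:

{\rm(a)} $\Ric(W,W)\geq\kappa|W|^2$ for all horizontal $W$;

{\rm(b)} $R_{\theta_i}\geq\kappa$, where defined, on an invariant open
set $O_i\supset\{z_i=0\}$;

{\rm(c)} $R_{\theta_i}\geq0$ on $\{z_i\neq0\}$, and $df_i=0$ at every
zero of $R_{\theta_i}$.

\noindent Then $Z_P$ carries a $T^m$-invariant metric of positive
Ricci curvature.}

\vskip0.2cm

{\bf Proof}. Choose a smooth invariant function $\chi_i$ with support
in $O_i$ and mean value $1$ over $Z_P$. Since $1-\chi_i$ has zero
integral, the equation $\Delta h_i=1-\chi_i$ has a smooth solution,
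which we make invariant by averaging. Multiply it by an invariant
cut-off function equal to $0$ near $\{z_i=0\}$ and to $1$ near
$Z_P\setminus O_i$. The product, still denoted by $h_i$, vanishes near
$\{z_i=0\}$ and satisfies $\Delta h_i=1$ outside $O_i$. Therefore, for
small $\delta$,
$$
g_\delta=\bar g+\sum_i e^{-2\delta h_i}f_i^2\,d\theta_i^2
$$
is a smooth family of smooth invariant metrics on $Z_P$, equal to $g$
at $\delta=0$. By compactness, (a) and (b) hold for $g_\delta$ with
$\kappa/2$ in place of $\kappa$ when $\delta$ is small.

Put $h=\sum h_i$. Passing to $g_\delta$ multiplies the volume form by
$e^{-\delta h}$ and does not change the gradients of invariant
functions. On such functions the Laplacian of $g_\delta$ is thus
$\Delta-\delta\langle\nabla h,\nabla\,\cdot\,\rangle$. By (3), on the
compact set $Z_P\setminus O_i$ the new curvature is
$$
R_{\theta_i}^{\,\delta}=R_{\theta_i}
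+\delta\big(1+\langle\nabla h,\nabla\log f_i\rangle\big)
-\delta^2\langle\nabla h,\nabla h_i\rangle.
$$
By (c), the coefficient of $\delta$ exceeds $1/2$ on an open
neighborhood of the zero set of $R_{\theta_i}$. Outside this
neighborhood $R_{\theta_i}$ has a positive lower bound. Hence
$R_{\theta_i}^{\,\delta}>0$ on $Z_P\setminus O_i$ for small
$\delta>0$.

For such $\delta$, the Ricci curvature of $g_\delta$ has a positive
lower bound on the horizontal space and on each line
$\R\partial_{\theta_i}$. These subspaces are orthogonal both for
$g_\delta$ and for its Ricci tensor. So a positive lower bound holds
in all directions on a dense set, and hence on all of $Z_P$. \qed

\vskip0.2cm

{\bf Proof of Theorem 1}. We begin with a metric on $S^3$. The
function $xe^{-x^2/2}$ has positive first and negative second
derivative on $(0,1/2]$. So there is a smooth nondecreasing function
$F$ on $[0,3]$ such that
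$$
F(x)=xe^{-x^2/2}\mbox{ on }[0,1/2],\qquad F''<0\mbox{ on }(0,2),
\qquad F'=0\mbox{ on }[2,3].
$$
The function $K=-F''/F$, with $K(0)=3$, is continuous. It is positive
on $[0,2)$ and zero on $[2,3]$. Choose also a smooth
$\lambda:[0,3]\to[0,1]$ with $\lambda'>0$ on $(0,3)$,
$\lambda(x)=x^2$ on $[0,1/2]$, and $\lambda(3-x)=1-\lambda(x)$. On
$S^3=\{|u|^2+|v|^2=1\}$ define coordinates by $|u|^2=\lambda(x)$,
$\alpha=\arg u$, $\beta=\arg v$, and put
$$
\gamma=dx^2+F(x)^2d\alpha^2+F(3-x)^2d\beta^2.
$$
On $\{|u|\leq1/2\}$ we have $x=|u|$, and $\gamma$ is the product of
one factor of (6) with a circle. The same holds on $\{|v|\leq1/2\}$,
where $3-x=|v|$. In particular, $\gamma$ is smooth. Its three
coordinate planes have the nonnegative sectional curvatures $K(x)$,
$K(3-x)$ and $F'(x)F'(3-x)/(F(x)F(3-x))$. Hence
$$
\Ric(\partial_x,\partial_x)=K(x)+K(3-x),\qquad
R_\alpha\geq K(x),\qquad R_\beta\geq K(3-x),
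$$
and the first of these is positive on all of $[0,3]$.

For each face $G_a$, let $\psi_a$, $\phi_a$, $c_a$, $q_a$ be given by
(9) and (10) with $k$ equal to the codimension of $G_a$. Take $\eps$
so small that Theorem 2 holds for all these $k$. Let $\gamma_j$ be the
metric $\gamma$ on the $j$-th sphere, regard $q_a$ as a form on the
$w_a$-plane, and restrict
$$
g=\gamma_1+\ldots+\gamma_n+q_1+\ldots+q_s\eqno{(11)}
$$
to the submanifold $Z_Q$ given by (1).

The restriction is smooth and diagonal. It is also positive definite.
Indeed, a tangent vector of zero length has no component along
$(S^3)^n$, so by (1) it annihilates each $d|w_a|^2$. Where $w_a\neq0$,
its $w_a$-component is therefore a multiple of $\partial_{\tau_a}$, on
which $q_a$ is positive. Where $w_a=0$, the form $q_a$ is positive
definite. Thus the vector is zero.

On the set where all $r_a\geq1/2$, the metric $g$ is locally the
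product of $(S^3,\gamma)^n$ and a flat torus. Now consider one of the
disjoint sets $\{r_a\leq1/2\}$. After renumbering the spheres and
interchanging some $u_j$ with $v_j$, which preserves $\gamma$, we have
$r_a^2=|u_1|^2+\ldots+|u_k|^2$. This set is then the Riemannian
product
$$
(M_k,\,g_0+q_a)\times(S^3,\gamma)^{n-k}\times T^{k+s-1},
$$
where the flat torus has the coordinates $\beta_1,\ldots,\beta_k$ and
$\tau_b$, $b\neq a$.

The flat tori contain no horizontal directions. So Theorem 2 and the
formulas for $\gamma$ give condition (a) of Lemma 3. They also give,
in every one of these regions,
$$
\begin{array}{ll}
R_{\alpha_j}\geq\min\{3/8,\,K(x_j)\},&
|\partial_{\alpha_j}|=F(x_j),\\[3pt]
R_{\beta_j}\geq\min\{3/8,\,K(3-x_j)\},\qquad&
|\partial_{\beta_j}|=F(3-x_j),\\[3pt]
R_{\tau_a}=\eta(r_a)/(2\psi_a(\eps)),&
|\partial_{\tau_a}|=c_a\sqrt{1-\phi_a(r_a)}.
\end{array}
$$
Condition (b) holds because $K(0)>0$ and $\eta(\eps)>0$. Condition (c)
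holds because $K,\eta\geq0$, the derivative $F'$ vanishes wherever $K$
does, and $\phi_a'$ vanishes wherever $\eta$ does. Lemma 3 now gives
Theorem 1, and with it the Theorem of the introduction. \qed

\vskip0.2cm

{\bf Remark 2}. The final metric $g_\delta$ is diagonal. Hence,
besides the torus, the complex conjugation of each single coordinate
$u_j$, $v_j$, $w_a$ acts on $Z_Q$ by an isometry.

\end{document}
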